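\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sp}{\mathscr S}
\newcommand{\Bb}{\mathscr B_b}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf A Coupling Proof of the Log-Harnack Inequality for Mild Solutions of SPDEs with Strongly Multiplicative Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Zhang obtained gradient, log-Harnack and Poincar\'e inequalities for semi-linear SPDEs whose noise coefficient may be unbounded and need not have Hilbert--Schmidt increments. We give a short proof of their theorem, with smaller constants, working directly on the mild equation. The difference of two coupled solutions is written as a deterministic scalar function times a process, and this process obeys the same elementary $L^2$ estimate as the difference of two ordinary solutions. No finite-dimensional approximation, smoothing of coefficients, derivative flow or Kolmogorov equation is used. Two points of the original statement have to be corrected, as we show by examples.
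\end{abstract}

\section{Introduction}

On a separable Hilbert space $(\HH,\la\cdot,\cdot\ra,|\cdot|)$ we study the equation
\begin{equation}\label{E}
\dd X_t=\{AX_t+b(X_t)\}\dd t+\sigma(X_t)\dd W_t .
\end{equation}
Here $W$ is a cylindrical Brownian motion on a complete filtered probability space, $A$ generates a semigroup $T_t$, the map $b:\HH\to\HH$ is measurable, and each $\sigma(x)$ is a densely defined linear operator on $\HH$. Equations are always read in the mild sense, so that \eqref{E} stands for
$$X_t=T_tX_0+\int_0^tT_{t-s}b(X_s)\dd s+\int_0^tT_{t-s}\sigma(X_s)\dd W_s\quad\text{a.s.},\quad t\ge0.$$
We use the conditions of Wang and Zhang \cite{WZ}, with {\bf (A2)} imposed on the adjoint (see Remark \ref{R}). In them, $K_b,K_\sigma\ge0$ are functions that are integrable on every interval $(0,t)$.

\begin{enumerate}
\item[{\bf (A1)}] $|T_t(b(x)-b(y))|^2\le K_b(t)|x-y|^2$ for $t>0$ and $x,y\in\HH$.
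\item[{\bf (A2)}] There is $\lambda>0$ such that $|\sigma(x)^*v|^2\ge\lambda|v|^2$ for all $x\in\HH$ and all $v$ in the domain of $\sigma(x)^*$.
\item[{\bf (A3)}] For $t>0$, each $T_t\sigma(x)$ has a Hilbert--Schmidt extension, denoted by the same symbol, and
$$\|T_t\sigma(x)-T_t\sigma(y)\|_{HS}^2\le K_\sigma(t)|x-y|^2,\quad x,y\in\HH.$$
For some $x_0\in\HH$ we have $\int_0^t\|T_s\sigma(x_0)\|_{HS}^2\dd s<\infty$ for all $t>0$.
\item[{\bf (A4)}] $\HH$ has an orthonormal basis of eigenvectors of $A$, with non-positive eigenvalues.
\end{enumerate}
From {\bf (A4)} we need only that the $T_t$ are injective self-adjoint contractions. Under {\bf (A1)}, {\bf (A3)} and {\bf (A4)} there is a unique solution $X^x$ starting at $x$ with locally bounded second moment; see \cite{PZ} and Section 2. For $f$ in the space $\Bb(\HH)$ of bounded Borel functions, put
$$P_tf(x)=\E f(X_t^x),\qquad |\nabla f|(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{|y-x|}.$$

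Dimension-free Harnack inequalities go back to \cite{W97}. There are two main routes to their logarithmic form. The first is coupling by change of measure, introduced in \cite{ATW06} and adapted to multiplicative noise in \cite{W11}. It applies It\^o's formula to the distance between the coupled processes, and so requires $\|\sigma(x)-\sigma(y)\|_{HS}<\infty$. This excludes multiplicative space-time white noise; the obstacle is discussed in \cite[Section 1]{WZ} and \cite[Section 3]{HW}. The second route \cite{RW} is a semigroup interpolation based on a gradient estimate. It is the one taken in \cite{WZ}, where \eqref{E} is projected to finite dimensions, the coefficients are smoothed, the derivative flow is estimated, the interpolation is carried out, and the approximations are removed. For equations with reflection, see \cite{X}.

We show that coupling does work under the above conditions, and makes these steps unnecessary. Fix any $t_0\in(0,\infty]$ such that
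\begin{equation}\label{t0}
\Big(\int_0^{t_0}\sqrt{K_b(s)}\,\dd s\Big)^2+\int_0^{t_0}K_\sigma(s)\dd s\le\frac16 .
\end{equation}
Every sufficiently small $t_0$ will do. With $s/\infty=0$, let
$$c(t)=\frac{3}{2\lambda\int_0^t3^{-s/t_0}\dd s},\qquad C(t)=6\int_0^t3^{s/t_0}\dd s .$$

\begin{thm}\label{T}
Let {\bf (A1)}, {\bf (A3)} and {\bf (A4)} hold, and let $t>0$.
\begin{enumerate}
\item[$(1)$] $|\nabla P_tf|^2\le3^{1+t/t_0}P_t|\nabla f|^2$ for $f\in C_b^1(\HH)$.
\item[$(2)$] Under {\bf (A2)}, every strictly positive $f\in\Bb(\HH)$ satisfies
$$P_t\log f(y)\le\log P_tf(x)+c(t)|x-y|^2,\quad x,y\in\HH.$$
\item[$(3)$] Under {\bf (A2)}, every $f\in\Bb(\HH)$ satisfies
$$|\nabla P_tf|^2\le2c(t)\{P_tf^2-(P_tf)^2\}.$$
\item[$(4)$] If $|\sigma(x)v|^2\le\bar\lambda|v|^2$ for a constant $\bar\lambda$ and all $x,v\in\HH$, then
$$P_tf^2-(P_tf)^2\le\bar\lambda C(t)P_t|\nabla f|^2,\quad f\in C_b^1(\HH).$$
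\end{enumerate}
\end{thm}

The constants in \cite[Theorem 1.1]{WZ} are $6^{1+t/t_0}$ in (1),
$$\frac{3\log6}{\lambda t_0(1-6^{-t/t_0})}=\frac3{\lambda\int_0^t6^{-s/t_0}\dd s}$$
in both (2) and (3), and $12\bar\lambda\int_0^t6^{s/t_0}\dd s$ in (4). In each case ours is at most as large.

\begin{rem}\label{R}
Our statement departs from the arXiv version of \cite{WZ}, to which all our references are made, at two points. At both, the statement printed there is false without a correction.

(a) Condition {\bf (A2)} is printed as $|\sigma v|^2\ge\lambda|v|^2$. The two forms agree when $\sigma(x)$ is self-adjoint, as in the applications in \cite{WZ}, and when it is bounded and invertible. In general the adjoint is needed. On $\ell^2$ take $Ae_k=-k^2e_k$, $b=0$ and the isometry $\sigma e_k=e_{k+1}$. The first coordinate of $X_t^x$ is then $\e^{-t}\la x,e_1\ra$, which is not random, so (2) and (3) fail for any finite constant.

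(b) In place of $t_0$, \cite{WZ} uses $t_*=\sup\{t:\int_0^t(K_b+K_\sigma)\le\frac16\}$. This omits the length of the time interval when the Schwarz inequality is applied to the drift. Since $(\int_0^t\sqrt{K_b})^2\le t\int_0^tK_b$, we may take $t_0=t_*$ whenever $t_*\le1$, and we may always take $t_0=\sup\{t:t\int_0^tK_b+\int_0^tK_\sigma\le\frac16\}$.

For large $t_*$ all four printed inequalities can fail. Take $\HH=\R$, $A=0$, $b(x)=\varepsilon x$, $\sigma=1$ and $K_b=K_\sigma=\varepsilon^2$, so that $t_*=1/(12\varepsilon^2)$. Then $X_t^x$ is Gaussian with mean $\e^{\varepsilon t}x$ and variance $v_t=(\e^{2\varepsilon t}-1)/(2\varepsilon)$. The best constants in (1)--(4) are $\e^{2\varepsilon t}$, $\e^{2\varepsilon t}/(2v_t)$, $\e^{2\varepsilon t}/v_t$ and $v_t$. For $\varepsilon=1/100$ and large $t$, each exceeds the printed one.
\end{rem}

The idea of the proof is to look for the coupled process in the form
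$$Y_s=X_s+h_sV_s,$$
where $h$ is a deterministic function decreasing from $1$ to $0$ on $[0,t]$. Then $Y_t=X_t$ automatically. Scalars commute with $T_s$, and the rescaled increment $v\mapsto\{\sigma(X_s+h_sv)-\sigma(X_s)\}/h_s$ has the same Lipschitz bound as $\sigma$. Hence $V$ can be estimated from its mild equation, without It\^o's formula for $|V|^2$.

Several ingredients are borrowed. The process $Y$ carries the feedback drift $(h'/h)(Y-X)$, a version of the singular drift of \cite{W11}. The closest precedent we know for factoring out $h$ is the discrete-time shifted process of Altschuler and Chewi \cite[Section 3.2]{AC}. The choice of $h$ and the iteration over intervals of length $t_0$ come from \cite{RW,WZ}. Computing the entropy under the original probability is also done in \cite{AC,LWZ}. The step from (2) to (3) is \cite[Proposition 2.3]{ATW14}, and we repeat its proof. For (4) we use Bismut's perturbation of the noise \cite{B} together with martingale representation, in the spirit of the proofs of transportation inequalities in \cite{DGW,KS}. What we add is the rescaled mild equation, which removes the Hilbert--Schmidt restriction from the coupling method, and the derivation of all four assertions from one moment estimate.

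Section 2 contains the moment estimate and the change of measure. Theorem \ref{T} is proved in Section 3, and Section 4 illustrates it with the stochastic heat equation.

\section{Controlled equations}

Fix $t>0$ and write $\|\xi\|_2=(\E|\xi|^2)^{1/2}$. Processes are indexed by $[0,t]$, taken progressively measurable, and identified with their modifications. Let $\Sp$ be the Banach space of $\HH$-valued processes $V$ with $\sup_s\|V_s\|_2<\infty$. A noise coefficient $\Sigma$ enters only through the Hilbert--Schmidt operators $T_r\Sigma$, $r>0$; in particular $T_r\Sigma u$ makes sense for every $u\in\HH$.

Besides basic stochastic integration (see \cite{DZ}), we use two classical theorems. For an $\HH$-valued process $u$ with $\int_0^t|u_s|^2\dd s<\infty$ a.s., put
$$R(u)=\exp\Big[-\int_0^t\la u_s,\dd W_s\ra-\frac12\int_0^t|u_s|^2\dd s\Big].$$
\emph{Girsanov's theorem}: if $\int_0^t|u_s|^2\dd s$ is bounded, then $R(u)\PP$ is a probability under which $W+\int_0^\cdot u_s\dd s$ is a cylindrical Brownian motion on $[0,t]$. \emph{It\^o's representation theorem}: a real square integrable functional $F$ of $(W_s)_{s\le t}$ can be written as $\E F+\int_0^t\la Z_s,\dd W_s\ra$, with $\E\int_0^t|Z_s|^2\dd s=\mathrm{Var}\,F$.

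Call a pair of processes $(B,\Sigma)$ \emph{dominated by} $D\in\Sp$ if
$$|T_rB_s|^2\le K_b(r)|D_s|^2,\qquad\|T_r\Sigma_s\|_{HS}^2\le K_\sigma(r)|D_s|^2,\qquad r>0,\ s\le t.$$
For such a pair and $0\le p\le s\le t$,
\begin{equation}\label{basic}
\begin{split}
\Big\|\int_p^sT_{s-r}B_r\dd r\Big\|_2&\le\int_p^s\sqrt{K_b(s-r)}\,\|D_r\|_2\dd r,\\
\E\int_p^s\|T_{s-r}\Sigma_r\|_{HS}^2\dd r&\le\int_p^sK_\sigma(s-r)\|D_r\|_2^2\dd r.
\end{split}
\end{equation}

We first recall the usual fixed point argument. Consider
\begin{equation}\label{fix}
V_s=T_sV_0+\int_0^sT_{s-r}B_r(V_r)\dd r+\int_0^sT_{s-r}\Sigma_r(V_r)(\dd W_r+u_r\dd r),
\end{equation}
where $V_0\in\HH$ is given, $\int_0^t|u_s|^2\dd s\le N$ for a constant $N$, and the random coefficients $B_r(\cdot),\Sigma_r(\cdot)$ obey the Lipschitz bounds in {\bf (A1)} and {\bf (A3)}. Suppose that the right side maps some element of $\Sp$ into $\Sp$. By \eqref{basic} and the Schwarz inequality, it is Lipschitz in the norm $\sup_s\e^{-\gamma s}\|V_s\|_2$ with constant
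\begin{equation}\label{theta}
\int_0^t\e^{-\gamma r}\sqrt{K_b(r)}\,\dd r+(1+\sqrt N)\Big(\int_0^t\e^{-2\gamma r}K_\sigma(r)\dd r\Big)^{1/2},
\end{equation}
which is less than $1$ for large $\gamma$. So \eqref{fix} has a unique solution in $\Sp$, the limit of the Picard iterates. In particular, testing on the constant process $x_0$, this applies to the controlled equation
\begin{equation}\label{C}
\dd Y_s=\{AY_s+b(Y_s)+\sigma(Y_s)u_s\}\dd s+\sigma(Y_s)\dd W_s,\qquad Y_0=x.
\end{equation}
For $u=0$, the iterates also show that $X_t^x$ is a functional of $(W_s)_{s\le t}$ whose law does not depend on the probability space.

\begin{lem}\label{L1}
Let $V\in\Sp$ satisfy $\dd V_s=\{AV_s+B_s+w_s\}\dd s+\Sigma_s\dd W_s$, where $V_0\in\HH$, the pair $(B,\Sigma)$ is dominated by $V$, and $\int_0^t\|w_s\|_2\dd s<\infty$. Then
$$\|V_s\|_2\le3^{(1+s/t_0)/2}|V_0|+\sqrt6\int_0^s3^{(s-r)/(2t_0)}\|w_r\|_2\dd r,\quad s\le t.$$
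\end{lem}

\begin{proof}
Write \eqref{t0} as $\alpha+\beta\le\frac16$, with $\beta=\int_0^{t_0}K_\sigma$. For an interval $[p,q]\subset[0,t]$ of length at most $t_0$, let
$$a=\|V_p\|_2,\qquad m=\sup_{s\in[p,q]}\|V_s\|_2,\qquad F=\int_p^q\|w_r\|_2\dd r.$$
Restart the mild equation at $p$. The stochastic integral over $[p,s]$ is orthogonal to $T_{s-p}V_p$, so \eqref{basic} gives
$$m\le G(m)+F,\qquad G(z):=\sqrt{a^2+\beta z^2}+\sqrt\alpha\,z.$$
The function $G$ is Lipschitz with constant $\sqrt\alpha+\sqrt\beta\le1/\sqrt3$. Also $G(\sqrt3a)\le\sqrt3a$, because
$$\big(\sqrt{1+3\beta}+\sqrt{3\alpha}\big)^2\le\tfrac32(1+3\beta)+9\alpha\le3.$$
Hence either $m\le\sqrt3a$, or $m-\sqrt3a\le(m-\sqrt3a)/\sqrt3+F$. As $(1-1/\sqrt3)^{-1}<\sqrt6$, in both cases
$$\|V_q\|_2\le\sqrt3\,\|V_p\|_2+\sqrt6\,F.$$
Starting from the right, cut $[0,s]$ into $n\le1+s/t_0$ intervals $I_0,\dots,I_{n-1}$, all of length $t_0$ except that the last may be shorter. Iteration yields
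$$\|V_s\|_2\le3^{n/2}|V_0|+\sqrt6\sum_{k=0}^{n-1}3^{k/2}\int_{I_k}\|w_r\|_2\dd r,$$
and $k\le(s-r)/t_0$ for $r\in I_k$.
\end{proof}

\begin{lem}\label{L2}
Let $\int_0^t|u_s|^2\dd s<\infty$ a.s., and let $Y\in\Sp$ solve \eqref{C}. Then
$$\E[R(u)f(Y_t)]\le P_tf(x),\qquad0\le f\in\Bb(\HH).$$
If $\int_0^t|u_s|^2\dd s$ is bounded, equality holds for all $f\in\Bb(\HH)$.
\end{lem}

\begin{proof}
In the bounded case let $\Q=R(u)\PP$ and $\tilde W=W+\int_0^\cdot u_s\dd s$. The Picard iterates of \eqref{C}, started from the constant process $x$, are under $\Q$ those of \eqref{E} driven by $\tilde W$. At time $t$ they converge to $Y_t$ in $L^2(\PP)$, and in $L^2(\Q)$ to a variable whose $\Q$-law is the law of $X_t^x$. The two measures are equivalent, so the limits agree. This proves the equality.

In general let $\tau_n=\inf\{s\le t:\int_0^s|u_r|^2\dd r\ge n\}$, with $\inf\emptyset=\infty$, and let $Y^n$ solve \eqref{C} with control $u^n=u1_{[0,\tau_n]}$. On $\{s\le\tau_n\}$, the integrands in the equation for $Y_s^n-Y_s$ may be multiplied by $1_{\{r\le\tau_n\}}$. The resulting coefficients are dominated by $D_r=1_{\{r\le\tau_n\}}(Y_r^n-Y_r)$. So the norm of $D$ is at most \eqref{theta}, with $N=n$, times itself, and $D=0$. Therefore
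$$\E[1_{\{\tau_n\ge t\}}R(u)f(Y_t)]\le\E[R(u^n)f(Y_t^n)]=P_tf(x).$$
Let $n\to\infty$.
\end{proof}

To turn a drift into a control we need a right inverse of $\sigma$. For bounded $\sigma$ this is $\sigma^*(\sigma\sigma^*)^{-1}$. The unbounded case is covered by Douglas' factorization argument \cite{D}.

\begin{lem}\label{L3}
Under {\bf (A2)} there is a Borel map $J:\HH\times\HH\to\HH$ such that $|J(z,w)|^2\le|w|^2/\lambda$ and $T_s\sigma(z)J(z,w)=T_sw$ for all $s>0$.
\end{lem}

\begin{proof}
Let $S=T_1\sigma(z)$. Then $S^*=\sigma(z)^*T_1$, so $|S^*v|^2\ge\lambda|T_1v|^2$ for all $v\in\HH$. Thus $S^*v\mapsto\la w,T_1v\ra$ is a well defined functional on the range of $S^*$, of norm at most $|w|/\sqrt\lambda$. Let $J\in(\ker S)^\perp$ represent it. Then $SJ=T_1w$, and $J=\lim_{\varepsilon\downarrow0}(S^*S+\varepsilon)^{-1}S^*T_1w$ is a pointwise limit of continuous functions of $(z,w)$. Finally, $T_1(T_s\sigma(z))J=T_sSJ=T_1T_sw$, and $T_1$ is injective.
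\end{proof}

\section{Proof of Theorem \ref{T}}

Put $\Phi(s)=3^{1+s/t_0}$. For $f\in C_b^1(\HH)$ and a fixed random variable $\xi$,
\begin{equation}\label{mv}
|\E f(\eta)-\E f(\xi)|\le\big(\|\nabla f(\xi)\|_2+o(1)\big)\|\eta-\xi\|_2\quad\text{as }\|\eta-\xi\|_2\to0.
\end{equation}
This follows from $f(\eta)-f(\xi)=\int_0^1\la\nabla f(\xi+r(\eta-\xi)),\eta-\xi\ra\dd r$, the Schwarz inequality and bounded convergence.

\begin{proof}[Proof of $(1)$]
Lemma \ref{L1}, applied to $V=X^y-X^x$ with $w=0$, gives $\|X_t^y-X_t^x\|_2^2\le\Phi(t)|y-x|^2$. Use \eqref{mv} with $\xi=X_t^x$ and $\eta=X_t^y$, and let $y\to x$.
\end{proof}

\begin{proof}[Proof of $(2)$]
Let $X=X^y$ and
$$h_s=\frac{\int_s^t\Phi(r)^{-1}\dd r}{\int_0^t\Phi(r)^{-1}\dd r},\quad s\in[0,t].$$
For $s<t$ define
$$B_s(v)=\frac{b(X_s+h_sv)-b(X_s)}{h_s},\qquad\Sigma_s(v)=\frac{\sigma(X_s+h_sv)-\sigma(X_s)}{h_s},$$
and set both to zero at $s=t$. These coefficients vanish at $v=0$ and obey the Lipschitz bounds in {\bf (A1)} and {\bf (A3)}, since the factor $h_s$ cancels. So \eqref{fix} with $u=0$ and $V_0=x-y$ has a solution $V\in\Sp$, and Lemma \ref{L1} gives
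\begin{equation}\label{V}
\E|V_s|^2\le\Phi(s)|x-y|^2,\quad s\le t.
\end{equation}

Let $Y=X+hV\in\Sp$. Then $Y_0=x$ and $Y_t=X_t^y$. To find the equation of $Y$, fix $s\le t$ and consider the continuous semimartingale
$$M_r=T_sV_0+\int_0^rT_{s-q}B_q(V_q)\dd q+\int_0^rT_{s-q}\Sigma_q(V_q)\dd W_q,\quad r\in[0,s].$$
For each $r$ we have $M_r=T_{s-r}V_r$ a.s. Integration by parts gives
$$h_sV_s=T_s(x-y)+\int_0^sh_r\dd M_r+\int_0^sT_{s-r}h_r'V_r\dd r.$$
Now $h_rB_r(V_r)=b(Y_r)-b(X_r)$, and likewise for $\Sigma$. Adding the equation of $X$, we get
$$\dd Y_s=\{AY_s+b(Y_s)+h_s'V_s\}\dd s+\sigma(Y_s)\dd W_s.$$
By Lemma \ref{L3}, this is \eqref{C} with $u_s=J(Y_s,h_s'V_s)$. By \eqref{V},
$$\frac12\E\int_0^t|u_s|^2\dd s\le\frac{|x-y|^2}{2\lambda}\int_0^t(h_s')^2\Phi(s)\dd s=c(t)|x-y|^2.$$
In particular $\log R(u)$ is integrable, with mean at least $-c(t)|x-y|^2$. Since $Y_t=X_t^y$, Jensen's inequality and Lemma \ref{L2} yield
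\begin{align*}
P_t\log f(y)-c(t)|x-y|^2&\le\E\log[R(u)f(Y_t)]\\
&\le\log\E[R(u)f(Y_t)]\le\log P_tf(x).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of $(3)$]
Fix $x$, and let $g=f-P_tf(x)$ and $\nu=P_tg^2(x)$. Applying (2) to $\e^{\varepsilon g}$ gives
$$\varepsilon\{P_tf(y)-P_tf(x)\}\le\tfrac12\varepsilon^2\nu+O(|\varepsilon|^3)+c(t)|x-y|^2,$$
with an error term independent of $y$. Take $\varepsilon=\pm a|x-y|$ with $a>0$, and let $y\to x$. Then $|\nabla P_tf|(x)\le a\nu/2+c(t)/a$. The infimum over $a$ is $\sqrt{2c(t)\nu}$.
\end{proof}

\begin{proof}[Proof of $(4)$]
Let $X=X^x$, and represent $f(X_t)=P_tf(x)+\int_0^t\la Z_s,\dd W_s\ra$. Put
$$u_s=Z_s1_{\{|Z_s|\le n\}},\qquad U=\E\int_0^t|u_s|^2\dd s,$$
and let $Y^\varepsilon$ solve \eqref{C} with control $\varepsilon u$, $\varepsilon>0$. Lemma \ref{L1} applies to $V=Y^\varepsilon-X$, with $V_0=0$ and $w=\varepsilon\sigma(Y^\varepsilon)u$. Together with the Schwarz inequality it gives
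\begin{equation}\label{Y}
\|Y_t^\varepsilon-X_t\|_2^2\le\varepsilon^2\bar\lambda C(t)U.
\end{equation}
By the equality in Lemma \ref{L2},
$$\E\Big[\frac{1-R(\varepsilon u)}\varepsilon f(Y_t^\varepsilon)\Big]=\frac{\E f(Y_t^\varepsilon)-\E f(X_t)}\varepsilon.$$
Let $\varepsilon\downarrow0$. Since $u$ is bounded, $(1-R(\varepsilon u))/\varepsilon\to\int_0^t\la u_s,\dd W_s\ra$ in $L^1$, while $f(Y_t^\varepsilon)\to f(X_t)$ boundedly in probability. So the left side tends to $\E\int_0^t\la u_s,Z_s\ra\dd s=U$. Estimating the right side by \eqref{mv} and \eqref{Y}, we obtain
$$U\le\big(\bar\lambda C(t)\,U\,P_t|\nabla f|^2(x)\big)^{1/2},$$
that is, $U\le\bar\lambda C(t)P_t|\nabla f|^2(x)$. As $n\to\infty$, $U$ increases to $P_tf^2(x)-(P_tf(x))^2$.
\end{proof}

\section{Application to white noise driven SPDEs}

We check the hypotheses, in the form used here, for the basic example of \cite[Section 4]{WZ}. Let $\HH=L^2(0,1)$ and let $A$ be the Dirichlet Laplacian, with eigenfunctions $e_m(\xi)=\sqrt2\sin(m\pi\xi)$. Let $\psi,\phi:\R\to\R$ have Lipschitz constant $L$. Put $b(x)=\psi\circ x$, and let $\sigma(x)$ be multiplication by $\phi\circ x$ on its maximal domain. Then \eqref{E} is the stochastic heat equation with multiplicative space-time white noise.

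Condition {\bf (A1)} holds with $K_b=L^2$. The operator $\sigma(x)$ is self-adjoint, so {\bf (A2)} holds when $\phi^2\ge\lambda$. Since $e_m^2\le2$,
\begin{align*}
\|T_t\sigma(x)-T_t\sigma(y)\|_{HS}^2&=\sum_{m\ge1}\e^{-2\pi^2m^2t}|(\phi\circ x-\phi\circ y)e_m|^2\\
&\le\frac{L^2}{\sqrt{2\pi t}}|x-y|^2.
\end{align*}
The same computation gives $\|T_t\sigma(0)\|_{HS}^2\le\phi(0)^2/\sqrt{2\pi t}$, so {\bf (A3)} holds. Thus Theorem \ref{T} applies with any $t_0>0$ satisfying $L^2(t_0^2+\sqrt{2t_0/\pi})\le\frac16$. Assertions (2) and (3) hold when $\phi^2\ge\lambda$, and (4) holds when $\phi^2\le\bar\lambda$.

\end{document}
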